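\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}_6}
\newcommand{\w}{\omega}
\newcommand{\bG}{\overline{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\title{Short Proofs of Spectral Characterizations of Signed Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wissing and van Dam presented several infinite families of signed directed graphs, built on clique expansions of short paths and cycles, that are determined by their spectra up to switching isomorphism. We give a short, self-contained proof that needs no computer. It is based on the principal minors of $\E+I$, where $\E$ is the Eisenstein matrix. The proof also corrects the statement: exactly two members of these families, both of order six, are not determined by their spectra, and each has exactly one cospectral mate.

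\medskip\noindent\textit{Keywords:} Complex unit gain graphs, Signed digraphs, Spectral characterization, Schur complement
\end{abstract}

\section{Introduction}
Which graphs can be recovered from their eigenvalues is a long-standing question \cite{DH}. It can also be asked for complex unit gain graphs \cite{Reff}, whose edges carry complex numbers of modulus one. Extending a Hermitian matrix of Mohar \cite{Mohar}, Wissing and van Dam \cite{WD} identified signed directed graphs with the gain graphs whose gains are sixth roots of unity, and studied the question in that setting.

They first showed that a signed digraph with an edge is never determined by its spectrum up to isomorphism. Their main result \cite[Theorems 6.11, 6.14, 6.15 and Propositions 6.12, 6.16]{WD} is that several infinite families, on clique expansions of $P_3$, $P_4$, $C_4$ and $C_5$, are determined up to \emph{switching} isomorphism. These families are listed in Table~\ref{tab}. Related results for ordinary graphs are Oboudi's description of the graphs with two non-negative eigenvalues \cite{Oboudi} and the characterization of kites by Sorgun and Topcu \cite{ST}.

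The proof in \cite{WD}, which is the only one we know of, uses an inductive classification of the signed digraphs with one non-negative eigenvalue. It then lists the possible underlying graphs of a cospectral mate through two case analyses of edge-degrees, and removes the sporadic candidates by computation, partly by computer.

We reprove the result for all of these families, and assume nothing from \cite{WD}. One Schur complement replaces the induction. A second one settles $P_3$ and $C_4$, with no extremal graph theory. For $P_4$ and $C_5$, a short count of induced paths replaces the analysis of edge-degrees, and one more coefficient of the characteristic polynomial disposes of the sporadic candidates.

The statement turns out to need a correction. One expansion of $C_4$ and one of $C_5$, both of order six, have cospectral mates (Examples~\ref{ex:X} and~\ref{ex:Y}). Theorems~\ref{thm:A} and~\ref{thm:B} show that there are no other exceptions, and so determine the cospectral mates of every member of the families.

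From \cite{WD} we keep the starting point: a mate has no independent triple, and its edges and triangles are constrained by the spectrum. The use of the rank of $\E+I$ has a precedent in the treatment by C\'amara and Haemers \cite{CH} of graphs with eigenvalue $-1$ of multiplicity $n-3$. Our count of paths borrows two standard devices, the shortest odd cycle as in \cite{AES} and canonical paths as in \cite{JS}.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:elem} computes the characteristic polynomials. Section~\ref{sec:few} concerns the signs of the eigenvalues, and Section~\ref{sec:det} contains the characterizations. We end with two questions.

\section{Preliminaries}\label{sec:prelim}
\subsection{Basic definitions}
Let $\w=\exp(i\pi/3)$ and let $\T$ be the group that it generates. A \emph{signed digraph} $\Phi$ of order $n$ is given by its \emph{Eisenstein matrix} $\E$, a Hermitian $n\times n$ matrix with zero diagonal and entries in $\T\cup\{0\}$. The nonzero entries are the \emph{gains} of the edges of the underlying graph $\Gamma(\Phi)$. A graph is regarded as a signed digraph with all gains $1$. We write $\chi(\lambda)=\det(\lambda I-\E)$, with roots $\lambda_1\ge\dots\ge\lambda_n$.

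\emph{Switching} conjugates $\E$ by a diagonal matrix with diagonal entries in $\T$. We write $\Phi\sim D$, and call $\Phi$ and $D$ \emph{switching isomorphic}, if they differ by switching, relabeling and possibly transposition. If $D\sim\Phi$ for every $D$ cospectral with $\Phi$, then $\Phi$ is \emph{determined by its $\E$-spectrum} (DES).

The gain $\gamma$ of a cycle is the product of the gains along it. Unless a direction is specified, we do not distinguish $\gamma$ from $\bar\gamma$. The gains on a spanning tree can be switched to $1$, one vertex at a time. Hence a tree carries only one switching class, and the class of the $\ell$-cycle $C_\ell^\gamma$ with gain $\gamma$ depends only on $\re\gamma$. For $n\geq3$, let $K_n^*$ be obtained from $K_n$ by giving one edge the gain $\w$. The edgeless graph is denoted $O_n$, and a \emph{diamond} is $K_4$ minus an edge.

We use two standard facts \cite{HJ} about a Hermitian matrix $N=\left[\begin{smallmatrix}A&B\\B^*&C\end{smallmatrix}\right]$. The first is \emph{interlacing}: if $C$ has order $r$, then $\lambda_j(N)\ge\lambda_j(A)\ge\lambda_{j+r}(N)$. Second, if $A$ is invertible and $S=C-B^*A^{-1}B$ is its \emph{Schur complement}, then $N$ and $A\oplus S$ have the same determinant and the same numbers of positive, zero and negative eigenvalues.

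\subsection{Expansions}
Throughout, $M=\E+I$. Two vertices are \emph{pseudotwins} if their rows in $M$ are proportional. Equivalently, they have the same closed neighborhood and all triangles through both have gain $1$. Switching makes such rows equal. The \emph{clique expansion} $CE(\Phi,\tau)$ is obtained by repeating row and column $j$ of $M$ so that they occur $\tau_j$ times; these copies form the $j$th \emph{class}. Paths and cycles are labeled in their natural order. Note that if $\Gamma(D)=CE(G,\tau)$ and all triangles of $D$ have gain $1$, then $D$ is, up to switching, the $\tau$-expansion of a signed digraph on $G$.

The \emph{kite} $L_n=CE(P_4,[n-3,1,1,1])$ is $K_{n-2}$ with a tail of two edges. If the clique is replaced by $K^*_{n-2}$, we obtain $L_n'$ when the tail starts at an end of the edge of gain $\w$, and $L_n''$ otherwise. The choice of end is immaterial, by transposition.

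\section{Elementary results}\label{sec:elem}
\subsection{Counting substructures}
Let $s_j$ be the sum of the principal minors of order $j$ of $M$. Since
\[\chi(\lambda)=\sum_{j=0}^n(-1)^js_j(\lambda+1)^{n-j},\qquad s_0=1,\quad s_1=n,\]
knowing the spectrum is the same as knowing the $s_j$. The advantage of $M$ is that a principal minor vanishes whenever the corresponding induced subgraph has pseudotwins. Define the \emph{defect} of a triangle with gain $\gamma$ as $2-2\re\gamma\in\{0,1,3,4\}$.

\begin{lemma}\label{lem:minors}
The determinant of $M$ equals
\begin{itemize}
\item[(i)] $-1$ for $P_3$ and $P_4$, $-1-2\re\gamma$ for $C_4^\gamma$, and $1+2\re\gamma$ for $C_5^\gamma$;
\item[(ii)] $-\delta$ for a triangle of defect $\delta$, and also for such a triangle together with a vertex that has at most one neighbor in it;
\item[(iii)] $1-|1-\alpha-\beta|^2$ for a diamond whose triangles have gains $\alpha$ and $\beta$, read in the same direction along the common edge. This is zero if $\alpha=1$ or $\beta=1$.
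\end{itemize}
\end{lemma}
\begin{proof}
For (i) and (ii), expand the determinant. In (iii), the Schur complement of the non-adjacent pair has diagonal entries $-1$ and off-diagonal entries of modulus $|1-\alpha-\beta|$.
\end{proof}

Clearly $s_2$ is the number of non-edges. Let $p$ be the number of induced copies of $P_3$, and let $\theta$ be the sum of the defects of all triangles. If there is no induced $O_3$, then
\begin{equation}\label{eq:s3}
-s_3=p+\theta.
\end{equation}

\subsection{Coefficients of the families}
Table~\ref{tab} lists the families from \cite{WD}. The two values of $\gamma$ give the signatures that are called types A and C there. The ranges of $n$ only avoid repetitions: the kite of order three is $P_3$, while $L_5''\sim L_5'$ and $CE(P_4,[2,1,1,1])=L_5$.

\begin{table}[ht]
\centering\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{@{}lccccccc@{}}
\toprule
$\Phi$ & $n\ge$ & $s_2$ & $-s_3$ & $-s_4$ & $s_5$ & $s_6$ & $\chi(0)$\\
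\midrule
$CE(P_3,[n-2,1,1])$ & 3 & $n-2$ & $n-2$ & 0&0&0& $n-3$\\
$CE(C_4^{-\w},[n-3,1,1,1])$ & 4 & $n-2$ & $3n-8$ &0&0&0& $3n-9$\\
\midrule
$L_n$ & 4 & $2n-5$ & $n-2$ & $n-3$ &0&0& $n-3$\\
$L_n'$ & 5 & $2n-5$ & $2n-6$ & $3n-11$ &0&0& 1\\
$L_n''$ & 6 & $2n-5$ & $2n-6$ & $3n-11$ & $n-5$ & $n-5$ & 1\\
$CE(P_4,[2,1,n-4,1])$ & 6 & $2n-5$ & $3n-12$ & $2n-8$ &0&0& $2n-8$\\
$CE(C_5^{\gamma},[n-4,1,1,1,1])$, $\gamma=-1$ & 5 & $2n-5$ & $3n-10$ & $4n-15$ & $4-n$ &0& $n-3$\\
$CE(C_5^{\gamma},[n-4,1,1,1,1])$, $\gamma=-\w$ & 5 & $2n-5$ & $3n-10$ & $4n-15$ & 0 &0& 1\\
\bottomrule
\end{tabular}
\caption{The families and their coefficients. In all cases $s_j=0$ for $j>6$.}\label{tab}
\end{table}

The entries follow from Lemma~\ref{lem:minors}, as a nonzero minor uses at most one vertex from each class. For instance, a vertex of $C_5$ lies in two of the five non-edges, three of the five $P_3$'s and four of the five $P_4$'s. Repeating it $k$ times gives, for any $\gamma$,
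\begin{equation}\label{eq:c5}
s_2=2k+3,\qquad -s_3=3k+2,\qquad -s_4=4k+1,\qquad s_5=k(1+2\re\gamma).
\end{equation}
For a kite with clique $K$ and tail at $z$, put $f=\sum_js_jt^j$. Sorting the minors by the tail vertices that they use gives $f=(1+2t)f_K-(t^2+t^3)f_{K-z}$, where $f_{K_m}=1+mt$ and $f_{K_m^*}=1+mt-(m-2)t^3$.

Observe that no two signed digraphs in the table are cospectral.

\section{Few non-negative eigenvalues}\label{sec:few}
\subsection{One non-negative eigenvalue}
The following classification is due to Wissing and van Dam \cite[Lemma 5.2, Theorem 5.3]{WD}. Our proof uses that $\E(K_3^*)$ is invertible over $\mathbb{Z}[\w]$.

\begin{theorem}\label{thm:one}
A signed digraph $\Phi$ of order $n\ge2$ has $\lambda_2<0$ if and only if $\Phi\sim K_n$ or $\Phi\sim K_n^*$.
\end{theorem}
\begin{proof}
For $K_n$ we have $\lambda_2=-1$. Since $K_n^*$ contains $K_{n-1}$, it has $\lambda_3<0$, and then $\chi(0)=1-n+(n-2)<0$ gives $\lambda_2<0$.

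Conversely, let $\lambda_2<0$. By interlacing, $\Gamma(\Phi)$ is complete and the Eisenstein matrix of each triangle has positive determinant, so each triangle has gain $1$ or $\w$. If all have gain $1$, then $\Phi\sim K_n$. Otherwise, let $A$ be the Eisenstein matrix of a triangle $T$ of gain $\w$. Its characteristic polynomial is $\lambda^3-3\lambda-1$, so $A^{-1}=A^2-3I$. As $A$ has a positive eigenvalue, its Schur complement $S$ in $\E$ is negative definite. Writing $x_v=(\E_{tv})_{t\in T}$, we have
\[S_{uv}=\E_{uv}-x_u^*A^{-1}x_v\in\mathbb{Z}[\w]\qquad(u,v\notin T).\]

Now $S_{vv}<0$ says that $\|Ax_v\|^2>9$. Each of the three entries of $Ax_v$ is a sum of two elements of $\T$, and has squared modulus at most $3$ unless the two are equal. So they are equal in some entry $t=t(v)$, and we switch at $v$ to make both $1$. Then $x_v=(A+\gamma I)e_t$, where $\gamma\in\T$ and $e_t$ is a standard basis vector. This gives $S_{vv}=1-2\re\gamma$, so $\gamma=1$ and $S_{vv}=-1$.

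By definiteness, the off-diagonal entries of $S$ have modulus less than $1$. As they lie in $\mathbb{Z}[\w]$, they vanish. Thus, for distinct $u,v\notin T$,
\[\E_{uv}=\big((A+I)A^{-1}(A+I)\big)_{t(u)t(v)}=(A^2+A-I)_{t(u)t(v)}.\]
The last matrix has diagonal entries $1$ and off-diagonal entries of modulus $|1+\w|=\sqrt3$. Hence $t(v)$ does not depend on $v$, and $\Phi\sim CE(K_3^*,[n-2,1,1])\sim K_n^*$.
\end{proof}

Since $s_3$ distinguishes them, $K_n$ and $K_n^*$ are both DES.

\subsection{Two non-negative eigenvalues}
\begin{lemma}\label{lem:two}
Every $\Phi$ in the lower part of Table~\ref{tab} satisfies $\lambda_2>0>\lambda_3$.
\end{lemma}
\begin{proof}
As $\chi(0)>0$ and the trace is zero, no eigenvalue is zero and the number of positive eigenvalues is even and nonzero. By interlacing, it suffices to find a vertex whose deletion leaves at most two non-negative eigenvalues. In the first four families, deleting a suitable cut vertex leaves two disjoint cliques of the kind in Theorem~\ref{thm:one} (one may be $K_1$). In the last two, deleting the vertex of the second class leaves $L_{n-1}$.
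\end{proof}

\section{Cospectrality and determination}\label{sec:det}
\subsection{Switching equivalent partners}
For completeness, we first reprove that switching must be allowed \cite[Proposition 6.2]{WD}.

\begin{proposition}
Every signed digraph with an edge can be switched to a non-isomorphic one.
\end{proposition}
\begin{proof}
The sum of the entries of $\E$ is invariant under isomorphism, and switching by $x\in\T^n$ turns it into $x^*\E x$. For an edge $uv$, the average of $x_u\bar x_v\cdot x^*\E x$ over $\T^n$ is $\E_{uv}\ne0$. If $x^*\E x$ were constant, this average would be zero.
\end{proof}

\subsection{Clique expansions of $P_3$ and $C_4$}
We begin with the exception.

\begin{example}\label{ex:X}
Take a diamond whose triangles have gains $1$ and $\w$, and let $X$ be the clique expansion in which both non-adjacent vertices are doubled. By Lemma~\ref{lem:minors}, it has $s_2=4$, $-s_3=8+2$ and $s_j=0$ for $j\ge4$. So $X$ and $CE(C_4^{-\w},[3,1,1,1])$ both have
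\[\chi(\lambda)=(\lambda+1)^3(\lambda^3-3\lambda^2-5\lambda+9),\]
although their underlying graphs differ. The graph $\Gamma(X)$ is called $G_3$ in the proof of \cite[Theorem 6.11]{WD}, where this switching class on it is missed.
\end{example}

\begin{theorem}\label{thm:A}
Let $\Phi$ be $CE(P_3,[n-2,1,1])$ with $n\ge3$, or $CE(C_4^{-\w},[n-3,1,1,1])$ with $n\ge4$. Then $\Phi$ is DES, except that $CE(C_4^{-\w},[3,1,1,1])$ has exactly one cospectral mate up to switching isomorphism, namely $X$.
\end{theorem}
\begin{proof}
Let $D$ be cospectral with $\Phi$, and let $M=\E(D)+I$. By Table~\ref{tab}, $M$ has exactly three nonzero eigenvalues, with negative product and positive sum. So exactly two are positive, and $D$ has no induced $O_3$. Choose non-adjacent $u,v$ with the least number $c$ of common neighbors. By \eqref{eq:s3}, $cs_2\le p\le-s_3$. Hence $c\le2$, and $c=2$ requires that $\Phi$ be an expansion of $C_4$.

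The block $I_2$ on $\{u,v\}$ accounts for both positive eigenvalues of $M$, so its Schur complement
\[S_{xy}=M_{xy}-M_{xu}M_{uy}-M_{xv}M_{vy}\]
is negative semidefinite. If $x$ is adjacent to just one of $u$ and $v$, then $S_{xx}=0$. The whole row of $x$ in $S$ then vanishes, which says that $x$ is a pseudotwin of $u$ or of $v$. Up to switching, $D$ therefore consists of $a$ copies of $u$, $b$ copies of $v$ and the $c$ common neighbors, where $a+b=n-c$. As $\rank M=3$, we have $c\ne0$.

If $c=1$, then $D\sim CE(P_3,[a,1,b])$ and $-s_3=s_2=ab$. So $\Phi$ is an expansion of $P_3$ and $ab=n-2$. Thus $\{a,b\}=\{1,n-2\}$ and $D\sim\Phi$.

If $c=2$ and the common neighbors are non-adjacent, then $D\sim CE(C_4^\gamma,[a,1,b,1])$. Now $s_2=ab+1=n-2$ gives $\{a,b\}=\{1,n-3\}$, and $s_4=0$ gives $\re\gamma=-\frac12$. Again $D\sim\Phi$.

If $c=2$ and they are adjacent, then $ab=n-2=a+b$, so $a=b=2$ and $n=6$. Here $p=8$ and $-s_3=10$, so $\theta=2$. Each triangle of the diamond on $u$, $v$ and their common neighbors occurs twice in $D$. Their defects are therefore $0$ and $1$, and $D\sim X$.
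\end{proof}

\subsection{Clique expansions of $P_4$ and $C_5$}
Here too there is an exception.

\begin{example}\label{ex:Y}
Let $z$ be the cut vertex of $CE(P_4,[2,1,2,1])$. Obtain $Y$ by giving gain $\w$ to one edge from $z$ to the first class and to one edge from $z$ to the third class. The two triangles through $z$ then have gain $\w$, and the remaining triangle $W$ has gain $1$. By Lemma~\ref{lem:minors}, $s_2=7$, $-s_3=6+2$ and $-s_4=4+3+2$.

Let $U$ be the triangle complementary to $W$. The block $M[U]$ is invertible and $M[U-z]$ is singular, so $(M[U]^{-1})_{zz}=0$. The Schur complement of $M[U]$ is thus $M[W]$ itself, and
\begin{equation}\label{eq:rank}
\rank M=3+\rank M[W].
\end{equation}
Hence $\rank M=4$ and $s_5=s_6=0$. So $Y$ and $CE(C_5^{-\w},[2,1,1,1,1])$ both have
\[\chi(\lambda)=(\lambda+1)^2(\lambda^4-2\lambda^3-5\lambda^2+8\lambda+1).\]
The proof of \cite[Theorem 6.14]{WD} discards $\Gamma(Y)$ for having one triangle too many. However, two triangles of gain $\w$ contribute as much to the trace of $\E^3$ as one of gain $1$.
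\end{example}

The next lemma contains all the extremal graph theory that we need.

\begin{lemma}\label{lem:graph}
Let $G$ be an $O_3$-free graph of order $n\ge4$ without isolated vertices, with $2n-5$ non-edges and $p\le3n-10$. Then either $G\cong CE(C_5,[n-4,1,1,1,1])$, or the vertices of $G$ can be split into two cliques, the smaller of which has order $2$ or $3$.
\end{lemma}
\begin{proof}
In this proof, a \emph{path} is an induced $P_3$ of $G$.

Suppose first that the complement $\bG$ is not bipartite. Let $C$ be a shortest odd cycle of $\bG$; it is induced and has length $\ell\ge5$. Every vertex $v$ has at most two $\bG$-neighbors on $C$, since three would yield a shorter odd cycle. At least $\ell-4$ edges of $C$ avoid these neighbors, and each gives a path with midpoint $v$. So $p\ge n(\ell-4)$, which forces $\ell=5$.

Thus $C$ also induces a pentagon in $G$, which contains five paths. Every other vertex is adjacent to three consecutive vertices of this pentagon, to four of its vertices, or to all five. It forms respectively $3$, $5$ or $5$ paths with two vertices of $C$. Hence $p\ge5+3(n-5)=3n-10$, and equality holds. So each vertex outside $C$ has exactly three neighbors on $C$, and no path contains two such vertices. Any two of them have a common neighbor on $C$, so they are adjacent, and therefore have the same neighbors on $C$. This gives $G\cong CE(C_5,[n-4,1,1,1,1])$.

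Now suppose that the vertices split into cliques $U$ and $W$ of orders $a\le b$. The number of \emph{bridges}, by which we mean edges between $U$ and $W$, is
\begin{equation}\label{eq:k}
k=ab-(2n-5)=(a-2)(b-2)+1.
\end{equation}
If $a\le1$, then $k\le0$ and $G$ would be complete or have an isolated vertex. It remains to exclude $a\ge4$.

To a bridge $xy$ and a non-edge $x'y'$, with $x,x'\in U$, assign the path $x'xy'$ if $xy'$ is a bridge, and the path $xyy'$ if it is not. The path determines the pair up to the choice of $y$ or of $x'$, respectively. So $k(2n-5)\le bp$. Since $k\ge2b-3$ and $b\ge n/2$, we find
\[p\ge\Big(2-\frac6n\Big)(2n-5)=4n-22+\frac{30}n,\]
which exceeds $3n-10$ for $n\ge9$.

This leaves $a=b=4$ and $k=5$. A vertex on $d$ bridges forms $d(4-d)$ paths with two vertices of the other clique. At least five vertices have $1\le d\le3$: the five bridges cover at least five vertices, and if some vertex has $d=4$, then it is unique and they cover six. So $p\ge15>3n-10$.
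\end{proof}

\begin{theorem}\label{thm:B}
Let $\Phi$ be $L_n$, $L_n'$, $L_n''$, $CE(P_4,[2,1,n-4,1])$, or $CE(C_5^\gamma,[n-4,1,1,1,1])$ with $\gamma\in\{-1,-\w\}$, where $n$ is as in Table~\ref{tab}. Then $\Phi$ is DES, except that $CE(C_5^{-\w},[2,1,1,1,1])$ has exactly one cospectral mate up to switching isomorphism, namely $Y$.
\end{theorem}
\begin{proof}
Let $D$ be cospectral with $\Phi$, and let $G=\Gamma(D)$. It suffices to show that $D$ is switching isomorphic to $Y$ or to a member of Table~\ref{tab}. By Lemma~\ref{lem:two} and interlacing, $D$ has no isolated vertex, no induced $O_3$, and no induced $C_4$ of gain $1$. Also $p+\theta=-s_3\le3n-10$, so Lemma~\ref{lem:graph} applies.

If $G$ is the expansion of $C_5$, then $p=3n-10$ and $\theta=0$. Up to switching, $D$ is thus an expansion of a $5$-cycle. So is $\Phi$, by the value of $s_3$. By \eqref{eq:c5}, the gains of these cycles have the same real part, and $D\sim\Phi$.

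Otherwise $G$ splits into cliques $U$ and $W$, where $|U|\le|W|$ and $|U|\in\{2,3\}$. If $|U|=2$, there is a single bridge by \eqref{eq:k}, so $G$ is a kite. Its pendant vertex has no neighbor in $W$, so interlacing gives $\lambda_2(D[W])<0$. By Theorem~\ref{thm:one}, $D$ is switching isomorphic to $L_n$, $L_n'$ or $L_n''$.

Finally, let $|U|=3$, so that $n\ge6$ and there are $k=n-4$ bridges. Let $\mu$ be the number of pairs of disjoint bridges. A bridge and a third vertex form an induced $P_3$ unless they span a second bridge. Hence
\[p=k(n-2)-2\left(\binom k2-\mu\right)=3n-12+2\mu.\]
By Table~\ref{tab}, either $\mu=\theta=0$, or else
\begin{equation}\label{eq:last}
2\mu+\theta=2,\qquad -s_4=4n-15,\qquad s_6=0.
\end{equation}
If $\mu=0$, the bridges form a star, so $G$ is $CE(P_4,[2,1,n-4,1])$ or $CE(P_3,[3,1,3])$. If also $\theta=0$, then $D\sim G$. We are then done, as the first graph is in the table and the second has $s_4=0$.

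So assume \eqref{eq:last}. At most two triangles have nonzero defect, so every $K_4$ contains two triangles of gain $1$. Their common vertices are pseudotwins in that $K_4$. Therefore its minor vanishes, and its other two triangles have equal defects. The minor of $2K_2$ vanishes too, and Lemma~\ref{lem:minors} gives all other terms of $s_4$.

\smallskip
(I) \emph{$\mu=1$ and $\theta=0$.} Only induced $P_4$'s and $C_4$'s contribute to $s_4$. The bridges are two disjoint edges ($n=6$) or form a path with three edges ($n=7$). We count the $P_4$'s by their middle edge, which is a bridge. For $n=6$ there are $3+3$ of them and one $C_4$, of gain $\gamma'\ne1$, so $-s_4=7+2\re\gamma'<9$. For $n=7$ there are $4+2+3$ of them and no $C_4$, so $-s_4=9<13$. Both contradict \eqref{eq:last}.

\smallskip
(II) \emph{$\mu=0$ and $\theta=2$.} Two triangles have gain $\w$ and the others have gain $1$. On $CE(P_3,[3,1,3])$ this gives $-s_4=3+3<13$. So $G=CE(P_4,[2,1,n-4,1])$, and we may take $U$ to consist of its first two classes.

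Suppose that $U$ has gain $1$. There are $2n-8$ induced $P_4$'s and no $C_4$. Each triangle of gain $\w$ contributes $2$ to $-s_4$ by Lemma~\ref{lem:minors}(ii), once with each vertex of the first class. If the two triangles form a diamond, it contributes $-1$ or $2$. Thus $-s_4=2n-4+\varepsilon$ with $\varepsilon\in\{-1,0,2\}$. But \eqref{eq:last} requires $\varepsilon=2n-11$, which is odd and positive.

So $U$ has gain $\w$. As $U$ lies in no $K_4$, neither does the other triangle of gain $\w$, and this forces $n=6$. Equation \eqref{eq:rank}, which used only the gain of $U$, now applies. Since $s_6=0$, it shows that $W$ has gain $1$. So the two triangles through the cut vertex have gain $\w$. Swapping the vertices of the first or the third class reverses the direction of either triangle independently, and hence $D\sim Y$.
\end{proof}

\section{Open questions}
Lemma~\ref{lem:graph} does not involve gains, whereas Theorem~\ref{thm:one} and the integrality of the defects are particular to $\T$.

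\begin{question}
Which members of Table~\ref{tab} are determined by their spectra among all complex unit gain graphs?
\end{question}

\begin{question}
Wissing and van Dam leave open the expansions of $C_5$ with their signatures B and D, for which $-s_3>3n-10$. Can these be settled by a version of Lemma~\ref{lem:graph} that allows larger $p$?
\end{question}

\end{document}
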